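\documentclass[12pt]{article}
\title{The noise in the circular law at finite energy,\\ and on arbitrary droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\ev}{{\mathbf E}}
\newcommand{\pr}{{\mathbf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\kk}{{\mathsf k}}
\newcommand{\bX}{\widetilde X}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
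\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}
\maketitle

\begin{abstract}
We determine the class of test functions whose Ginibre linear statistics have
the limiting variance found by Rider and Vir\'ag, and we prove the central limit
theorem on all of that class. It contains every function that is $H^1$ near the
closed unit disk and of suitable growth. The $H^1$ theorem extends to random
normal matrices whose droplet has a $C^1$ edge and whose potential is $C^2$ and
strictly subharmonic near the droplet. For $W^{1,p}$ test functions with $p>2$,
no regularity of the edge is needed. When the droplet has several components,
the Gaussian noise is accompanied by an independent discrete Gaussian. The main
tool is a concentration inequality that holds, with one constant, for every
orthogonal polynomial ensemble in the plane.
\end{abstract}

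\section{Introduction}

Let $z_1,\dots,z_n$ be the eigenvalues of a Ginibre matrix, an $n\times n$
array of independent complex Gaussians of variance $1/n$. For large $n$ they
fill the unit disk $\UU$. Write
\[
X_n(f)=\sum_{k=1}^n f(z_k),\qquad \bX_n(f)=X_n(f)-\ev X_n(f).
\]
Following a prediction of Forrester \cite{For}, Rider and Vir\'ag \cite{RV}
showed that if $f$ is $C^1$ near $\overline\UU$ and of at most exponential
growth, then $\bX_n(f)$ is asymptotically normal with variance
\[
\Sigma_f^2=\frac1{4\pi}\int_\UU|\nabla f|^2\,d^2z+\frac12\sum_{k\in\Z}|k|\,|\hat f(k)|^2 .
\]
Here $\hat f(k)$ are the Fourier coefficients of $f$ on the unit circle. By the
trace theorem this expression makes sense whenever $f|_\UU\in H^1(\UU)$. That
alone cannot suffice, since of order $\sqrt n$ eigenvalues fall outside the
disk. Our first theorem says exactly what else is needed.

\begin{theorem}[The exact class of test functions]\label{ginibre}
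Let $f:\CC\to\R$ be measurable, with $\int f^2e^{-c|z|^2}d^2z<\infty$ for some $c$.

{\rm(a)} If $f|_\UU\notin H^1(\UU)$, then $\Var X_n(f)\to\infty$.

{\rm(b)} If $f|_\UU\in H^1(\UU)$, then $\Var X_n(f)\to\Sigma_f^2$ if and only if
\begin{equation}\label{match}
\lim_{\delta\to0}\ \frac1{\delta^2}\int_{1<|z|<1+\delta}|f(z)-f(1/\bar z)|^2\,d^2z=0 ,
\end{equation}
and in that case $\bX_n(f)\Rightarrow\mathcal N(0,\Sigma_f^2)$. Condition
\eqref{match} holds whenever $f$ is $H^1$ in a neighborhood of $\overline\UU$.
\end{theorem}

The central limit theorem here does not depend on rotation invariance. Let
$Q:\CC\to\R$ be continuous with $\liminf_{z\to\infty}Q(z)/\log|z|^2>1$. The
eigenvalues of the \emph{random normal matrix} with potential $Q$ have density
proportional to
\[
\prod_{j<k}|z_j-z_k|^2\prod_{k=1}^n e^{-nQ(z_k)},
\]
and Ginibre is the case $Q=|z|^2$. Their empirical measure tends to the
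equilibrium measure $\sigma$ of $Q$. For a suitable constant $c_Q$, the function
$\check Q(z)=c_Q+\int\log|z-w|^2d\sigma(w)$ satisfies $\check Q\le Q$, with
equality on $\supp\sigma$; see \cite{ST}. Let $S$ be the compact set
$\{Q=\check Q\}$.

Call $Q$ \emph{admissible} if $S$ is the closure of an open set $\Omega$ with
finitely many components, on which $Q$ is $C^2$ and $\Delta Q>0$. Then $\sigma$
has density $\Delta Q/4\pi$ on $\Omega$, and $S=\supp\sigma$ is the
\emph{droplet}. Nothing is asked of the edge. It may have cusps, corners,
pinch points or positive area, and $\Delta Q$ may vanish or blow up along it.
Call $Q$ \emph{regular} if, in addition, $Q$ is $C^2$ with $\Delta Q>0$ in a
neighborhood of $S$, and $\Omega$ is the interior of $S$ and is bounded by
finitely many disjoint $C^1$ Jordan curves.

A \emph{test function} is a real $f$ with $\int f^2e^{-cQ}d^2z<\infty$ for some
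$c$, which is of class $W^{1,p}$ near $S$ for some $p>2$. If $Q$ is regular, we
also allow $p=2$. Let $f^S$ equal $f$ on $S$ and be harmonic on the rest of the
Riemann sphere $\hC$, and put
\[
D(f,g)=\frac1{4\pi}\int_\CC\nabla f\cdot\nabla g\,d^2z,\qquad D(f)=D(f,f).
\]
For the disk, $D(f^S)=\Sigma_f^2$.

\begin{theorem}[Noise limit for a connected droplet]\label{main}
Let $Q$ be admissible and $S$ connected. For every test function $f$,
\[
\bX_n(f)\Rightarrow\mathcal N\bigl(0,D(f^S)\bigr)\qquad\text{and}\qquad \Var X_n(f)\to D(f^S).
\]
If $f$ is $W^{1,p}$ on all of $\hC$, with $p$ as above, then also
$\log\ev e^{\bX_n(f)}\to\frac12D(f^S)$.
\end{theorem}

For regular $Q$ the last statement is a strong Szeg\H o theorem for all
symbols of finite energy. Some assumption at the edge is necessary for $p=2$:
Proposition \ref{counter} gives a $C^\infty$ admissible potential and an $H^1$
function whose fluctuations are not even tight.

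\begin{corollary}[The characteristic polynomial]\label{gff}
In the setting of Theorem \ref{main}, let $p_n(z)=\prod_k(z-z_k)$. The variables
\[
\int\bigl(\log|p_n|-\ev\log|p_n|\bigr)\,d\rho ,
\]
indexed by compactly supported signed measures $\rho$ with bounded density,
converge jointly in law to the corresponding integrals of the Gaussian free
field conditioned to be harmonic off $S$. If $Q$ is regular, it is enough that
$|\rho|$ have compact support and finite logarithmic energy.
\end{corollary}

Now let $S$ have components $S_1,\dots,S_m$, and let $N_n\in\Z^m$ count the
eigenvalues in fixed disjoint neighborhoods of them. Let $\omega_j$ be the
harmonic extension from $S$ of the indicator of $S_j$. The capacitance matrix
$M_{ij}=D(\omega_i,\omega_j)$ annihilates constant vectors and is positive
definite on $E=\{x\in\R^m:\sum x_j=0\}$; let $M^{-1}$ be its inverse there. There
is a unique decomposition
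\[
f^S=f^\circ+\sum_j\lambda_j\omega_j,\qquad \lambda=\lambda(f)\in E,\qquad
D(f^\circ,\omega_j)=0\ \text{ for all }j .
\]

\begin{theorem}[Noise limit for several components]\label{multi}
Let $Q$ be admissible.

{\rm(a)} The vectors $N_n-\ev N_n$ are tight. For every test function $f$, the
variable $\bX_n(f)-\lambda\cdot(N_n-\ev N_n)$ is asymptotically independent of
them and converges in law to $\mathcal N(0,D(f^\circ))$.

{\rm(b)} There are $x_n\in\R^m$, with coordinates summing to $n$, such that the
law of $N_n$ is within $o(1)$ in total variation of the discrete Gaussian law
with weights
\[
\exp\bigl(-\tfrac12(k-x_n)\cdot M^{-1}(k-x_n)\bigr),\qquad k\in\Z^m,\quad \textstyle\sum k_j=n .
\]
\end{theorem}

All of this rests on an estimate that involves no potential. Let $\mu$ be any
positive measure on $\CC$ for which the polynomials of degree less than $n$ form
an $n$-dimensional subspace of $L^2(\mu)$, with reproducing kernel $\kk$. The
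\emph{polynomial ensemble} $(\mu,n)$ has law proportional to
$\prod_{j<k}|z_j-z_k|^2\,d\mu^{\otimes n}$. Give $\hC$ the round metric with
chordal distance $d(z,w)=|z-w|(1+|z|^2)^{-1/2}(1+|w|^2)^{-1/2}$.

\begin{theorem}[Universal concentration]\label{conc}
Every polynomial ensemble satisfies
\begin{equation}\label{rank}
\iint d(z,w)^2\,|\kk(z,w)|^2\,d\mu(z)\,d\mu(w)\le\frac n{n+1}.
\end{equation}
For $p>2$ there is a constant $C_p$, independent of $\mu$ and $n$, such that for
all continuous real $f\in W^{1,p}(\hC)$,
\[
\Var X_n(f)\le C_p\|\nabla f\|_{L^p(\hC)}^2,\qquad
\log\ev e^{\bX_n(f)}\le \tfrac12C_p\|\nabla f\|_{L^p(\hC)}^2 .
\]
\end{theorem}

The theorem of \cite{RV} has been extended in several directions. Ameur,
Hedenmalm and Makarov \cite{AHM1,AHM2} treated smooth $f$, real analytic $Q$ and
a connected droplet with smooth boundary. Lebl\'e and Serfaty \cite{LS} and
Bauerschmidt, Bourgade, Nikula and Yau \cite{BBNY} reached all inverse
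temperatures $\beta$. When $f$ meets the edge, \cite{LS} assumes that $f$ and $Q$
are $C^{3,1}$ and that the boundary has no singular points. Akemann, Duits and
Molag \cite{ADM} allow $C^1$ functions for the elliptic Ginibre ensemble, and
Cipolloni, Erd\H os and Schr\"oder \cite{CES} allow $H^{2+\ep}$ functions for
general i.i.d.\ matrices. The class $H^1$ was reached for models without an edge
by Rider and Vir\'ag \cite{RV2} and by Berman \cite{Ber1}. Berman \cite{Ber2} also
proved $H^1$ deviation inequalities for general $Q$, with an error term in the
exponent that grows with $n$. For disconnected droplets, discrete Gaussians were
found by Ameur, Charlier and Cronvall \cite{ACC} when $Q$ is radial, and by Ameur
and Cronvall \cite{AC} for a ring-shaped gap under compatibility conditions on its
two sides. On the real line see \cite{Shch,BG}.

Three matters are left open in \cite{LS}: the minimal regularity of $f$, the
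removal of the hypothesis on singular boundary points, and the discrete Gaussian
for several components. The theorems above address them at $\beta=2$. We say
nothing about other $\beta$, and we do not expand $\ev X_n(f)$ or compute $x_n$,
as the cited papers do under their stronger hypotheses. Whether $p=2$ is allowed
at a cusp of a smooth, strictly subharmonic potential also remains open.

\bigskip

{\bf Methods.} As in Johansson \cite{Joh} and \cite{AHM2,LS}, we tilt the weight
and integrate by parts. Earlier proofs in the plane use a vector field that moves
the edge, which requires the edge to be smooth. We use only vector fields
supported inside $\Omega$ (Section \ref{sec:ward}). They account for a class of
statistics that is dense both uniformly and in energy (Section \ref{sec:gff}), and
Theorem \ref{conc} lets us pass to the limit. That theorem
(Section \ref{sec:conc}) comes from a rank count and M\"obius invariance. It is a
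planar counterpart of the Christoffel--Darboux bound for Lipschitz statistics on
the line (see \cite{BD}), and is close in spirit to the Berger--Shaw inequality
\cite{BS}. The endpoint $p=2$ (Section \ref{sec:energy}) combines a splitting of
$f$ like that of \cite{AHM2} with the inequalities of H\"ormander and Hardy. The
discrete Gaussian (Section \ref{sec:multi}) is identified by inserting an extra
point in one component or another, in the manner of Laughlin's quasi-hole
argument \cite{Lau}.

\section{Facts about polynomial ensembles}

We often drop the index $n$. Constants $c,C>0$ do not depend on $n$, and
``smooth'' means smooth on $\hC$. Both $\Cov$ and $D$ are extended bilinearly to
complex functions.

The ensemble $(\mu,n)$ is determinantal; see \cite{HKPV}. Let $P$ be the
projection with kernel $\kk$, and let $dJ=|\kk(z,w)|^2d\mu(z)d\mu(w)$. Both
marginals of $J$ equal the intensity of the process, and
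\begin{gather}
\Cov(X(f),X(g))=\frac12\iint(f(z)-f(w))(g(z)-g(w))\,dJ,\label{cov}\\
\ev|\bX(g)|^2=\|(1-P)gP\|_{HS}^2\le\ev X(|g|^2).\label{hs}
\end{gather}
Replacing $\mu$ by $e^{tf}\mu$ tilts the law by $e^{tX(f)}$ and gives another
polynomial ensemble. Marking it with a subscript $t$, we have for bounded $f,g$
\begin{equation}\label{tilt}
\frac d{dt}\ev_tX(g)=\Cov_t(X(f),X(g)),\qquad
\log\ev e^{\bX(f)}=\int_0^1(1-t)\Var_tX(f)\,dt .
\end{equation}

When $d\mu=W\,d^2z$, we view $P$ as the projection in $L^2(d^2z)$ with kernel
$K(z,w)=\kk(z,w)\sqrt{W(z)W(w)}$. The intensity $R(z)=K(z,z)$ is the supremum of
$|q(z)|^2W(z)$ over polynomials $q$ of degree less than $n$ and norm one in
$L^2(\mu)$. It follows that
\begin{equation}\label{submean}
R(z)\le C_An\qquad\text{if }|\Delta\log W|\le An\text{ on }B(z,n^{-1/2}).
\end{equation}
Indeed, on that disk $W$ is comparable to $|e^H|^2$ with $H$ holomorphic, and
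$|qe^H|^2$ is subharmonic. For the same reason \eqref{submean} survives an extra
factor $|\cdot-a|^{2s}$, $s\ge0$, in the weight.

\begin{lemma}\label{facts}
Let $Q$ be admissible, $h$ smooth and real, and $W=e^{-nQ+h}$.

{\rm(a)} The measures $d\sigma_n=n^{-1}R\,d^2z$ converge weakly to $\sigma$.

{\rm(b)} On each compact subset of $\Omega$, $R\le Cn$.

{\rm(c)} Outside each neighborhood of $S$, $R\le Ce^{-cn(1+|Q|)}$.

{\rm(d)} If $Q$ is regular, then $R(z)\le Cne^{-cn\dist(z,S)^2}$ on a neighborhood of $S$.
\end{lemma}

\begin{proof}
For $h=0$, the empirical measure lies outside a given neighborhood of $\sigma$
with probability at most $e^{-cn^2}$ for large $n$, by the large deviation
principle \cite{Har}. The tilt changes probabilities by a factor $e^{O(n)}$, so
(a) follows. Part (b) is \eqref{submean}.

Put $u=Q-\check Q$. If $\deg q\le n$ and $|q|^2e^{-nQ}\le A$ on $\supp\sigma$,
then $|q|^2e^{-nQ}\le Ae^{-nu}$ everywhere \cite[Theorem III.2.1]{ST}. Since $Q$
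is uniformly continuous near $\supp\sigma$, the sub-mean value inequality on
small disks of fixed radius gives, for every $\ep>0$,
\begin{equation}\label{bw}
R\le C_\ep\,e^{\ep n-nu}.
\end{equation}
The function $u$ is lower semicontinuous and positive off $S$, and $u\ge cQ$
near infinity. Hence $u\ge c(1+|Q|)$ outside a neighborhood of $S$, which
proves (c).

If $Q$ is regular, \eqref{submean} holds on $S$, so $R\le Cne^{-nu}$. It remains
to see that $u\ge c\dist(\cdot,S)^2$ near $S$. There
$\Delta u=\Delta Q\,1_{S^c}$; see \cite{HM}. Suppose that $u(x_k)=o(d_k^2)$, where
$d_k=\dist(x_k,S)=|x_k-y_k|\to0$ and $y_k\in S$. The functions
$d_k^{-2}u(y_k+d_kz)$ are nonnegative, vanish at $0$ and have bounded Laplacian.
By Harnack's inequality and interior estimates, a subsequence converges in
$C^1_{\rm loc}$. The limit vanishes on a half-plane and has constant positive
Laplacian off it. By uniqueness for the Cauchy problem, it is a positive multiple
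of the squared distance to the half-plane. But it vanishes at a point at distance
one, a contradiction.
\end{proof}

We also use H\"ormander's estimate \cite{Hor}; see \cite{Dem} for weights that are
not smooth. The last sentence of the lemma follows from the Laurent expansion of $y$.

\begin{lemma}[H\"ormander]\label{hormander}
Let $\varphi$ be subharmonic on $\CC$, with $\Delta\varphi\ge\kappa>0$ on a bounded
open set outside which $\xi\in L^2(e^{-\varphi})$ vanishes. Then $\db y=\xi$ has a
solution with
\[
\int|y|^2e^{-\varphi}\,d^2z\le\frac4\kappa\int|\xi|^2e^{-\varphi}\,d^2z .
\]
If $\varphi\le n\log|z|^2+O(1)$ at infinity, then $y=O(|z|^{n-2})$ there.
\end{lemma}

Finally, let $\cC\xi(z)=\frac1\pi\int\xi(w)(z-w)^{-1}d^2w$ be the Cauchy transform.
Identifying complex functions with vector fields, we have
\begin{equation}\label{cauchy}
\db\,\cC\xi=\xi,\qquad \Delta\re\cC\xi=2\dv\xi .
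\end{equation}
On functions supported in a fixed compact set, $\cC$ is bounded from $L^p$ to
$W^{1,p}(\hC)$ for $2\le p<\infty$.

\section{The Gaussian free field}\label{sec:gff}

For $f\in H^1(\hC)$, the precise definition of $f^S$ is as the minimizer of $D$ on
$f+H^1_0(\hC\setminus S)$. It depends only on the values of $f$ near $S$, and the
map $f\mapsto f^S$ is an orthogonal projection for $D$. Let
$U_\rho(z)=\int\log|z-w|\,d\rho(w)$. The free field conditioned to be harmonic off
$S$ is, in our normalization, the centered Gaussian process indexed by measures
with covariance $D(U_\rho^S,U_{\rho'}^S)$.

\begin{proof}[Proof of Corollary \ref{gff}]
The variable indexed by $\rho$ is $\bX_n(U_\rho)$. The potential $U_\rho$ grows
logarithmically. It is $C^1$ if $\rho$ has bounded density, and locally $H^1$ if
$|\rho|$ has finite energy. Apply Theorem \ref{main} to linear combinations.
\end{proof}

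\subsection*{Approximation from inside the droplet}

Fix real $\chi_1,\dots,\chi_m\in C_c^\infty(\CC)$ with disjoint supports and
$\chi_j=1$ near $S_j$. Then $\omega_j=\chi_j^S$ and $\sum\omega_j=1$, and
$\lambda=\lambda(f)$ is determined by
\begin{equation}\label{lambda}
(M\lambda)_j=D(f^S,\chi_j),\qquad j=1,\dots,m .
\end{equation}
Call $f$ \emph{neutral} if $\lambda(f)=0$. Thus $f-\lambda\cdot\chi$ is always
neutral, with harmonic extension $f^\circ$. If $S$ is connected, every $f$ is neutral.

Let $\cA$ be the space of real smooth $g$ such that $\Delta g\in C_c^\infty(\Omega)$
and the \emph{flux} $\int_{\Omega'}\Delta g$ vanishes for each component $\Omega'$ of
$\Omega$. A compactly supported smooth function with zero integral on a domain is
the divergence of a compactly supported smooth field. So, by \eqref{cauchy}, each
$g\in\cA$ is a constant plus $\re\cC\xi$ with $\xi\in C_c^\infty(\Omega)$.

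\begin{lemma}\label{dense}
If $f$ is real, smooth and neutral, there are $g_k\in\cA$ with $g_k\to f$ uniformly on
$S$ and $D(g_k-f^S)\to0$.
\end{lemma}

\begin{proof}
Exhaust $\Omega$ by increasing, smoothly bounded compact sets $F_k$, having one
component in each component of $\Omega$. Let $h_k=f^{F_k}$. The spaces
$H^1_0(\hC\setminus F_k)$ decrease, so $h_k$ converges in $H^1$ to a function $h$
that is harmonic off $S$. The components of $F_k$ have diameters bounded below. By
Beurling's estimate \cite[Chapter III]{GM}, Brownian motion started at distance
$r$ from $F_k$ travels a distance $t$ before hitting $F_k$ with probability at most
$C(r/t)^{1/2}$, distances being spherical. Since $f$ is Lipschitz,
\[
|h_k-f|\le C\dist(\cdot,F_k)^{1/2},
\]
with $C$ independent of $k$. As $S=\overline\Omega$, we get $h_k\to f$ uniformly on
$S$, and $|h-f|\le C\dist(\cdot,S)^{1/2}$. The truncations
$\operatorname{sgn}(h-f)(|h-f|-\ep)_+$ vanish near $S$ and tend to $h-f$ in $H^1$.
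Hence $h=f^S$. After a slight radial mollification, we may assume that $h_k$ is
smooth with $\Delta h_k\in C_c^\infty(\Omega)$.

It remains to remove the fluxes. The numbers $\int_{S_j}\Delta h_k=-4\pi D(h_k,\chi_j)$
sum to zero, and they tend to zero because $f$ is neutral. We cancel them by adding
$o(1)$ multiples of $m-1$ fixed smooth functions with Laplacian in $C_c^\infty(\Omega)$.

Any two components of $\Omega$ in the same $S_j$ are linked by a chain in which
consecutive closures meet. So it suffices to move flux, at arbitrarily small cost,
between components $\Omega',\Omega''$ whose closures share a point, say $0$. Both
meet every circle $|w|=t$ with $0<t\le t_0$. Given $L>0$, compactness provides
probability measures $\rho',\rho''$, carried by finitely many closed radial segments
in $\Omega'$ and $\Omega''$ respectively, under which $\log|w|$ is uniform on
$[\log t_0-L,\log t_0]$. With $x=\log|z/w|$,
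\[
\bigl|\log|z-w|-\log\max(|z|,|w|)\bigr|\le-\log(1-e^{-|x|}),
\]
and the right side is integrable over $x\in\R$. Therefore $U=U_{\rho'}-U_{\rho''}$ is
$O(1/L)$ uniformly on $\CC$. After mollification $U$ is smooth, with
$\Delta U\in C_c^\infty(\Omega)$ and fluxes $2\pi$ in $\Omega'$ and $-2\pi$ in
$\Omega''$. Also $D(U)=-\frac1{4\pi}\int U\Delta U=O(1/L)$. Adding multiples of such
functions to $h_k$, with $L$ large depending on $k$, gives $g_k$.
\end{proof}

\section{Concentration}\label{sec:conc}

\begin{proof}[Proof of Theorem \ref{conc}]
Let $T=a/b$ be a M\"obius map, where $a,b$ are polynomials of degree at most one,
and put $(\alpha,\beta)=(a,b)/\sqrt{|a|^2+|b|^2}$. Then
\[
d(Tz,Tw)^2=1-\bigl|\alpha(z)\overline{\alpha(w)}+\beta(z)\overline{\beta(w)}\bigr|^2 .
\]
The operator $L=\alpha P\bar\alpha+\beta P\bar\beta$ is positive and has trace $n$. Its
range consists of functions $q/\sqrt{|a|^2+|b|^2}$ with $\deg q\le n$, so its rank is
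at most $n+1$. By the Cauchy--Schwarz inequality,
\[
\iint d(Tz,Tw)^2\,dJ=n-\|L\|_{HS}^2\le n-\frac{n^2}{n+1}=\frac n{n+1}.
\]
Taking $T$ to be the identity gives \eqref{rank}.

Set $d\nu=d(z,w)^2dJ$, a measure of mass at most one. Given a spherical cap $B$ of
radius $r$, a rotation followed by a dilation gives a map $T$ with
$d(Tz,Tw)\ge c\,d(z,w)/r$ on $B\times B$. Writing $|B|$ for spherical area, we obtain
\begin{equation}\label{carleson}
\nu(B\times B)\le C|B|
\end{equation}
with an absolute constant.

Let $G(z,w)=|f(z)-f(w)|/d(z,w)$. If $G(z,w)>t$, then by Morrey's inequality $z$ and
$w$ lie in a cap $B$ with $\int_B|\nabla f|^p\ge c_pt^p|B|$. By Vitali's lemma there is
a disjoint family $B_i$ of such caps, such that each such cap lies in some $5B_i$.
Thus
\[
\nu\{G>t\}\le\sum_i\nu(5B_i\times5B_i)\le C\sum_i|B_i|\le C_p'\,t^{-p}\|\nabla f\|_p^p .
\]
By \eqref{cov}, and because $p>2$,
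\[
\Var X(f)=\frac12\int G^2d\nu\le\int_0^\infty t\min\bigl(1,C_p't^{-p}\|\nabla f\|_p^p\bigr)\,dt
= C_p\|\nabla f\|_p^2 .
\]
The bound holds for every tilt of $\mu$, so \eqref{tilt} gives the exponential estimate.
\end{proof}

The approximation in Lemma \ref{dense} is not in $W^{1,p}$. The next lemma, a version
of the usual proof that jump forms are closable, makes up for this. For an ensemble
as in Lemma \ref{facts}, write $\cV(g)=\limsup_n\Var X_n(g)$.

\begin{lemma}\label{closable}
Let $e_k$ be real and smooth, with $e_k\to0$ pointwise on $S$ and
$\int_S|\nabla e_k|^2\to0$. If $\cV(e_k-e_l)\to0$ as $k,l\to\infty$, then $\cV(e_k)\to0$.
\end{lemma}

\begin{proof}
Fix $k$. Pass to a subsequence of $n$ along which $\Var X_n(e_k)\to\cV(e_k)$ and the
measures $\nu_n$ above converge weakly on $\hC\times\hC$. Their limit $\nu_\infty$ is
carried by $S\times S$, by Lemma \ref{facts}(c). For smooth $g$ put
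\[
\mathcal E(g)=\frac12\iint_{z\ne w}\frac{|g(z)-g(w)|^2}{d(z,w)^2}\,d\nu_\infty .
\]
By lower semicontinuity, $\mathcal E(g)\le\cV(g)$.

Split the integral for $\Var X_n(e_k)$ according to whether $z,w$ are at distance at
least $r$. The distant pairs contribute at most $\mathcal E(e_k)$ in the limit. For the
others, cover $\hC$ by closed caps $B$ of radius $r$ whose doubles have bounded overlap.
Doubles that miss $S$ contribute $o(1)$, by Lemma \ref{facts}(c). By \eqref{carleson},
the rest contribute at most $C\sum|B|\sup_{2B}|\nabla e_k|^2$. Letting $r\to0$, we find
\[
\cV(e_k)\le\mathcal E(e_k)+C\int_S|\nabla e_k|^2 .
\]
Since $e_l\to0$ at every point of $S$, Fatou's lemma gives
$\mathcal E(e_k)\le\liminf_l\mathcal E(e_k-e_l)\le\liminf_l\cV(e_k-e_l)$. Now let
$k\to\infty$.
\end{proof}

\section{Smooth statistics and an interior Ward identity}\label{sec:ward}

In this section $Q$ is admissible and $W=e^{-nQ+h}$, with $h$ a fixed real smooth function.

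\begin{lemma}\label{ward}
Let $v\in C_c^\infty(\Omega)$ be complex valued, and let
$g(z)=\int v(w)(z-w)^{-1}d\sigma(w)$. There are $\ep_n\to0$ such that for all real
$f\in L^2(R\,d^2z)$,
\[
\Bigl|\Cov(X(f),X(g))+\frac1n\int f\,\partial(vR)\,d^2z\Bigr|\le\ep_n\sqrt{\Var X(f)} .
\]
\end{lemma}

\begin{proof}
For fixed $n$ both sides are continuous on $L^2(R\,d^2z)$, so we may take $f$ smooth.
Let $V(z,w)=(v(z)-v(w))/(z-w)$, a bounded symmetric function. Tilt by $tf$, multiply
the joint density by $v(z_j)$, apply $\partial/\partial z_j$, integrate, and sum over
$j$. This gives the Ward identity
\[
0=\int(\partial v+v\,\partial h+tv\,\partial f-nv\,\partial Q)R_t
+\frac12\iint V\,\bigl(R_t(z)R_t(w)-|K_t(z,w)|^2\bigr).
\]
Differentiate at $t=0$, using \eqref{tilt}. With
$g_n=v\,\partial Q-\int V(\cdot,w)\,d\sigma_n(w)$, the result is
\begin{multline}\label{diffward}
n\Cov(X(f),X(g_n))=\int v\,\partial f\,R+\Cov\bigl(X(f),X(\partial v+v\,\partial h)\bigr)\\
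-\frac12\,\frac d{dt}\Big|_{t=0}\iint V|K_t|^2 .
\end{multline}
The first term on the right is $-\int f\,\partial(vR)$. The second is
$O(\sqrt{\Var X(f)})$ by Theorem \ref{conc}. For the third, $P_t$ projects onto
$e^{tf/2}$ times the range of $P$, so
\[
\dot P_0=\tfrac12\bigl((1-P)fP+Pf(1-P)\bigr),\qquad \|\dot P_0\|_{HS}^2=\tfrac12\Var X(f).
\]
As $\|P\|_{HS}^2=n$, the third term is $O(\sqrt{n\Var X(f)})$.

It remains to replace $g_n$ by $g$. On $\Omega$ we have
$\partial Q(z)=\int(z-w)^{-1}d\sigma(w)$, so
\[
g_n-g=\int V(\cdot,w)\,d(\sigma-\sigma_n)(w).
\]
Let $z$ range over a compact neighborhood of $\supp v$ in $\Omega$. Since
$|\nabla_zV|\le C/|z-w|$, Lemma \ref{facts}(b) shows that the region $|w-z|<\ep$
contributes $O(\ep)$ to $\nabla(g_n-g)(z)$. The rest tends to zero uniformly, by Lemma
\ref{facts}(a). On $\hC\setminus\supp v$, the function $g_n-g$ is holomorphic and tends
to zero locally uniformly. So $\nabla(g_n-g)\to0$ uniformly on $\hC$, and
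$\ev|\bX(g_n-g)|^2\to0$ by Theorem \ref{conc}. Divide \eqref{diffward} by $n$ to finish.
\end{proof}

For smooth $f$, the lemma shows that the covariance tends to
$\int v\,\partial f\,d\sigma=\frac1\pi\int\partial f\,\db g=D(f,g)$. The density of
$\sigma$ is continuous and positive on $\Omega$. Hence each $\xi\in C_c^\infty(\Omega)$
is a uniform limit of functions $v\,\Delta Q/4$ supported in $\supp\xi$, and $\cC\xi$
is the $W^{1,p}$ limit of the corresponding functions $g$. By Theorem \ref{conc}, for
every $g\in\cA$,
\begin{align}
\Cov(X(f),X(g))&\to D(f,g)&&\text{if $f$ is smooth,}\label{covA}\\
\Cov(X(f),X(g))&=o(1)\sqrt{\Var X(f)}&&\text{if $f=0$ on $\Omega$.}\label{covout}
\end{align}

\begin{proposition}\label{smooth}
Let $h=0$, and let $f$ be real, smooth and neutral. Then $\Var X(f)\to D(f^S)$ and
$\inf_{g\in\cA}\cV(f-g)=0$. Moreover, for $s\in\R$ and $t\in\R^m$,
\begin{equation}\label{factor}
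\log\ev e^{s\bX(f)+\bX(t\cdot\chi)}-\log\ev e^{\bX(t\cdot\chi)}\to\tfrac12s^2D(f^S).
\end{equation}
\end{proposition}

\begin{proof}
First let $h$ be arbitrary. Take $g_k$ from Lemma \ref{dense} and put $e_k=f-g_k$.
Since $\nabla f=\nabla f^S$ almost everywhere on $S$, we have $\int_S|\nabla e_k|^2\to0$.
By \eqref{covA}, $\cV(e_k-e_l)=D(g_k-g_l)\to0$. So $\cV(e_k)\to0$ by Lemma
\ref{closable}. Together with \eqref{covA} and Theorem \ref{conc}, this gives
\begin{equation}\label{covsmooth}
\Cov(X(f),X(\phi))\to D(f^S,\phi)\qquad\text{for all smooth }\phi .
\end{equation}
The limit is $D(f^S)$ for $\phi=f$, and zero for $\phi=\chi_j$.

The $s$-derivative of the left side of \eqref{factor} is
$\int_0^1\Cov_\theta\bigl(X(f),X(sf+t\cdot\chi)\bigr)\,d\theta$, where $\Cov_\theta$
refers to $h=\theta(sf+t\cdot\chi)$. The integrand is bounded by Theorem \ref{conc}, and
it tends to $sD(f^S)$ by \eqref{covsmooth}. Integrate in $s$.
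\end{proof}

\section{Test functions of finite energy}\label{sec:energy}

\begin{proposition}\label{energy}
If $Q$ is regular, there are $c,C,n_0$ such that $\log\ev e^{\bX_n(f)}\le C$ for all
$n\ge n_0$ and all real $f\in H^1(\hC)$ with $D(f)\le c$. Consequently
$\Var X_n(f)\le C'D(f)$ for all real $f\in H^1(\hC)$ and $n\ge n_0$.
\end{proposition}

\begin{proof}
The second claim follows from the first by homogeneity, as $x^2\le e^x+e^{-x}$. By
\eqref{lambda}, $|\lambda(f)|^2\le CD(f)$. So by Theorem \ref{conc} and the
Cauchy--Schwarz inequality we may assume that $f$ is neutral.

Then $D(f^S,\phi)=0$ for every $\phi\in H^1(\hC)$ that is locally constant on $\Omega$.
By the Sobolev extension theorem and Poincar\'e's inequality,
$|D(f^S,\phi)|^2\le CD(f)\int_\Omega|\nabla\phi|^2$ for all $\phi$. The Riesz
representation theorem and \eqref{cauchy} now give, after adding a constant to $f$,
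\[
f^S=\re\cC\xi,\qquad \xi\in L^2(\Omega),\qquad \|\xi\|_2^2\le CD(f).
\]

We smooth $\xi$ on the scale $\delta=n^{-1/2}$. Take a maximal family of disjoint disks
of radius $\delta$ in $\Omega$. As $\partial\Omega$ is $C^1$, the Voronoi cells of their
centers cut $\Omega$ into pieces of diameter at most $C\delta$. On each piece, replace
$\xi$ by the multiple of a standard bump on its disk that has the same integral. The
resulting $\xi_1\in C_c^\infty(\Omega)$ satisfies
\begin{equation}\label{xi}
\|\xi_1\|_2\le C\|\xi\|_2,\qquad \|\nabla\xi_1\|_\infty\le Cn\|\xi\|_2,\qquad
\|\cC(\xi-\xi_1)\|_{L^2(\CC)}\le C\delta\|\xi\|_2 .
\end{equation}
For the last bound, Poincar\'e's inequality on disks of radius $C\delta$ gives
$|\int(\xi-\xi_1)\phi|\le C\delta\|\xi\|_2\|\nabla\phi\|_2$, and one takes Fourier
transforms. Write
\[
f=g+e,\qquad g=\re\cC\xi_1,\qquad e=(f-f^S)+\re\cC(\xi-\xi_1).
\]
It suffices to bound $\ev\exp 2\bX(g)$ and $\ev\exp2\bX(e)$.

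Tilt by $tg$, where $0\le t\le2$. The function $\Delta g$ is supported in $\Omega$, and
$|\Delta g|\le Cn\|\xi\|_2$. So for small $D(f)$ the function $\varphi=n\check Q-tg$ is
subharmonic, with $\Delta\varphi\ge cn$ on $\Omega$. Also $R_t\le Cn$ on $S$, by
\eqref{submean}. Let $q_j$ be the orthonormal polynomials of the tilted weight, and solve
$\db y_j=\xi_1q_j$ by Lemma \ref{hormander}. Then $q_j\,\cC\xi_1-y_j$ is a polynomial of
degree less than $n$. The tilted weight is at most $e^{-\varphi}$, with equality on $S$.
Therefore, by \eqref{hs},
\[
\Var_tX(g)\le\sum_j\int|y_j|^2e^{-\varphi}\le\frac Cn\int|\xi_1|^2R_t\le CD(f).
\]
By \eqref{tilt}, this bounds $\ev\exp2\bX(g)$.

For $e$, we use spherical distance and area, and set $\vartheta=\delta+\dist(\cdot,S)$.
Hardy's inequality states that $\int\phi^2\dist(\cdot,S)^{-2}\le CD(\phi)$ for
$\phi\in H^1_0(\hC\setminus S)$. Applied to $f-f^S$, and combined with \eqref{xi}, it gives
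\[
\int_{\hC}\bigl(e^2\vartheta^{-2}+|\nabla e|^2\bigr)\le CD(f).
\]
Cover $\hC$, with bounded overlap, by caps $B$ whose radius is one tenth of the value of
$\vartheta$ at their center. The numbers $a_B=|B|^{-1}\int_Be^2+\int_B|\nabla e|^2$ then
sum to at most $CD(f)$, which we may assume is at most one. By Lemma \ref{facts}(c,d),
the intensity has density at most $C/|B|$ on $B$. When $a_B\le1$, the Moser--Trudinger
inequality bounds the average of $\exp(2e)-1-2e$ over $B$ by $Ca_B$. Finally,
$\ev\exp2X(e)=\det(1+P(\exp(2e)-1)P)$, and $\log\det(1+A)\le\operatorname{tr}A$. Hence
\[
\log\ev\exp2\bX(e)\le\int\bigl(\exp(2e)-1-2e\bigr)R\,d^2z\le C\sum_Ba_B\le C. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{multi}(a)]
By \eqref{hs} and Lemma \ref{facts}(c), changing a test function outside a neighborhood
of $S$ changes $\bX(f)$ by $o(1)$ in $L^2$. So we may assume $f\in W^{1,p}(\hC)$.
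Likewise we may replace $N_n-\ev N_n$ by $\bX(\chi)=(\bX(\chi_j))_j$, which has bounded
exponential moments by Theorem \ref{conc}.

Let $f$ be smooth, and apply Proposition \ref{smooth} to $f-\lambda\cdot\chi$. Along any
subsequence on which $\bX(\chi)$ converges in law, \eqref{factor} shows that
$\bX(f-\lambda\cdot\chi)$ converges jointly with it to an independent
$\mathcal N(0,D(f^\circ))$ variable. The variance converges as well.

A general $f$ is a $W^{1,p}$ limit of smooth functions. The errors in $\bX$ are small in
$L^2$ uniformly in large $n$, by Theorem \ref{conc} if $p>2$ and by Proposition
\ref{energy} if $p=2$. Since $\lambda(f)$ and $D(f^\circ)$ are continuous on $H^1$, the
conclusions carry over.

For the last claim of Theorem \ref{main}, it is enough that $\ev e^{2\bX(f)}$ stay
bounded. If $p>2$, this is Theorem \ref{conc}. If $p=2$, write $4f$ as a smooth function
plus one of energy at most $c$, and use the Cauchy--Schwarz inequality.
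\end{proof}

\subsection*{The Ginibre ensemble}

\begin{proof}[Proof of Theorem \ref{ginibre}]
The potential $|z|^2$ is regular, and
\[
R(z)=\frac n\pi\,\pr\bigl(\mathrm{Poisson}(n|z|^2)<n\bigr).
\]
In particular $R/n\to1/\pi$ in $C^1$ on compact subsets of $\UU$.

(a) Suppose that $\Var X(f)\le A$ along a subsequence. For $v\in C_c^\infty(\UU)$, the
function $g$ of Lemma \ref{ward} is $\cC v$, and
$\ev|\bX(g)|^2\to D(g,\bar g)=\|v\|_2^2/\pi$ by \eqref{covA}. The lemma then gives
$|\int f\,\partial v|\le\sqrt{\pi A}\,\|v\|_2$. Thus $\partial f\in L^2(\UU)$, and since
$f$ is real, $f|_\UU\in H^1(\UU)$.

(b) Let $f_1=f$ on $\UU$ and $f_1(z)=f(1/\bar z)$ outside, and put $f_0=f-f_1$. Then
$f_1\in H^1(\hC)$, so Theorem \ref{main} applies to $f_1$, with variance $\Sigma_f^2$. By
Propositions \ref{smooth} and \ref{energy}, $\inf_{g\in\cA}\cV(f_1-g)=0$. Hence, by
\eqref{covout},
\[
\Var X(f)=\Sigma_f^2+\Var X(f_0)+o\bigl(1+\sqrt{\Var X(f_0)}\bigr).
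\]
It remains to show that $\Var X(f_0)\to0$ if and only if \eqref{match} holds.

The operator $P1_{\UU^c}P$ is diagonal in the monomials. Its norm is
$\pr(\mathrm{Poisson}(n)<n)$, which tends to $1/2$. Since $f_0$ vanishes on $\UU$, for
large $n$ we have
\[
\frac13\int f_0^2R\le\Var X(f_0)=\|f_0P\|_{HS}^2-\|Pf_0P\|_{HS}^2\le\int f_0^2R .
\]
Let $s=|z|-1>0$. Then $R\le ne^{-ns^2}$ by Chernoff's bound, and $R\ge cn$ for
$s\le n^{-1/2}$ by the central limit theorem for Poisson variables. With
$F(\delta)=\int_{1<|z|<1+\delta}f_0^2$, this gives
\[
cnF(n^{-1/2})\le\int f_0^2R\le\int_0^\infty F(s)\,2n^2se^{-ns^2}\,ds .
\]
The function $F$ is increasing, and $F(s)\le Ce^{Cs^2}$. So the middle term tends to zero
exactly when $F(\delta)=o(\delta^2)$, which is \eqref{match}. Finally, if $f$ is $H^1$ near
$\overline\UU$, then so is $f_0$, and integration along rays gives
$F(\delta)\le C\delta^2\int_{1<|z|<1+\delta}|\nabla f_0|^2=o(\delta^2)$.
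\end{proof}

\subsection*{Failure at a degenerate edge}

\begin{proposition}\label{counter}
There are an admissible $Q\in C^\infty(\CC)$ with $S=\overline\UU$, and a compactly
supported $f\in H^1(\CC)$, such that $X_n(f)-c_n$ is not tight for any constants $c_n$.
\end{proposition}

\begin{proof}
Let $\sigma$ have a smooth radial probability density that is positive exactly on $\UU$.
Then $2U_\sigma\ge\log|z|^2$, with equality exactly off $\UU$. Let $u_0=0$ on
$\overline\UU$ and $u_0=|z|^2e^{-1/(|z|-1)}$ outside. Points have zero capacity, so there
are $\Theta_k\in C_c^\infty(\UU)$ with values in $[0,1]$, equal to $1$ near $0$, and with
$D(\Theta_k)\le2^{-k}$. Put
\[
\eta_k(z)=\Theta_k\Bigl(\frac{z-1-2r_k}{r_k}\Bigr),\quad
Q=2U_\sigma+u_0\Bigl(1-\sum_ks_k\eta_k\Bigr),\quad f=\sum_kk\,\eta_k ,
\]
where $s_k\in(0,1)$. Let $r_k$ decrease fast enough that the supports are disjoint and
$Q$ is $C^\infty$; this is possible because $u_0$ is flat on the circle. Then $Q$ is
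admissible with equilibrium measure $\sigma$, and $f\in H^1(\CC)$.

Suppose that $r_1,\dots,r_k$ and $s_1,\dots,s_{k-1}$ have been chosen. Omit the later
terms from $Q$ and $f$, let $s_k=s\in[0,1]$, and set $\pi_n(s)=\pr(X_n(\eta_k)>0)$. The
bound \eqref{bw} holds uniformly in $s$. It shows that $\pi_n(0)\to0$. It also shows that,
with probability tending to one uniformly in $s$, there is no point in
$\{0<\eta_k<1/2\}$ or in the supports of $\eta_1,\dots,\eta_{k-1}$. For $s=1$, the mass of
$|z|^{2(n-1)}e^{-nQ}$ concentrates on $A=\{\eta_k=1\}$, by dominated convergence. So
$P1_AP$ has an eigenvalue tending to one, and $1-\pi_n(1)\le\det(1-P1_AP)\to0$.

Choose $n_k$ large and then, by continuity, $s_k\in(0,1)$ with $\pi_{n_k}(s_k)=1/2$. The
events $X_{n_k}(f)=0$ and $X_{n_k}(f)\ge k/2$ now both have probability greater than $0.4$.
They keep this property if the later $r_j$ are small enough, since the later terms then
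live on a set of arbitrarily small area. This rules out tightness.
\end{proof}

\section{The discrete Gaussian for several components}\label{sec:multi}

It remains to prove Theorem \ref{multi}(b). Fix $i\ne j$, points $a\in\Omega\cap S_i$ and
$b\in\Omega\cap S_j$, and $r<1$ with $B(a,4r)\cup B(b,4r)\subset\Omega$. Let $\ell\le0$ be
$\log|z|^2$ times a smooth cutoff that is supported in $B(0,r)$ and equals $1$ near $0$. Put
$\ell_z=\ell(\cdot-z)$, and note that $\Delta\ell_z\ge-C$. We need a decay estimate of a
standard kind; compare \cite{Del}. It holds equally with $b$ in place of $a$.

\begin{lemma}\label{local}
Suppose that $W\le Ce^{-nQ}$ on $\CC$, and $W\ge ce^{-nQ}$ on $B(a,3r)\setminus B(a,2r)$.
Let $\kk$ be the kernel of the ensemble with weight $W$ and either $n$ or $n+1$ points.
Then for large $n$ and all $z\in B(a,r)$,
\[
\int_{|w-a|>3r}|\kk(w,z)|^2W(w)\,d^2w\le2e^{-n^{1/4}}\kk(z,z).
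\]
\end{lemma}

\begin{proof}
Let $\tau=n^{1/4}$, and let $\psi$ be real and smooth, with $\psi=0$ on $B(a,2r)$ and
$\psi=1$ off $B(a,3r)$. Put $q=\kk(\cdot,z)$ and $I=\int|q|^2e^{\tau\psi}W$. For large $n$
the function $\varphi=n\check Q+\tau\psi+\ell_z$ is subharmonic, with $\Delta\varphi\ge cn$
on $B(a,3r)$. Lemma \ref{hormander} solves $\db y=q\,\db e^{\tau\psi}$ with
\[
\int|y|^2e^{-\tau\psi}W\le C\int|y|^2e^{-\varphi}\le\frac{C\tau^2}n\,I .
\]
Near $z$, the function $y$ is holomorphic and $e^{-\ell_z}$ is not integrable, so $y(z)=0$.
Thus $qe^{\tau\psi}-y$ is a polynomial of the allowed degree, with value $\kk(z,z)$ at $z$.
Pairing it with $q$ gives
\[
\kk(z,z)=I-\int y\bar qW\ge I-C\tau n^{-1/2}I\ge I/2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}(b)]
Let $Z_n[W]=\frac1{n!}\int\prod_{k<l}|z_k-z_l|^2\prod_kW(z_k)\,d^2z_k$, and for $t\in\R^m$
let $W_t=e^{-nQ+t\cdot\chi}$. Write $A_n(t)\approx B_n(t)$ if
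$A_n(t)B_n(0)/(A_n(0)B_n(t))\to1$ for every $t$. We compare partition functions in three steps.

First, for $h$ real and smooth,
\begin{equation}\label{step1}
Z_n[W_te^{h+\ell_a}]\approx Z_n[W_te^h],
\end{equation}
and likewise for $b$. To see this, consider $\log Z_n[W_{\theta t}e^{h+s\ell_a}]$ for
$s,\theta\in[0,1]$. Since $t\cdot\chi=t_i$ on $B(a,3r)$, its mixed derivative is
\[
\Cov\bigl(X(\ell_a),X(t\cdot\chi)\bigr)=-\iint\ell_a(z)\,\bigl(t\cdot\chi(w)-t_i\bigr)\,dJ .
\]
This is $O(ne^{-n^{1/4}})$ uniformly, by Lemma \ref{local} and the remark after
\eqref{submean}. Integrating over $s$ and $\theta$ proves \eqref{step1}.

Second, the functions $f_a=\log|\cdot-a|^2-\ell_a$ and $f_b=\log|\cdot-b|^2-\ell_b$ belong
to $C^\infty(\CC)$. Their Laplacians have total mass $4\pi$ and are supported in $B(a,r)$
and $B(b,r)$ respectively. So $f=f_b-f_a$ is smooth on $\hC$, and $f^S=f$. By
\eqref{lambda}, $\lambda=\lambda(f)$ solves $M\lambda=\gamma$, where $\gamma\in\Z^m$ has
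entry $1$ at $i$, entry $-1$ at $j$, and zeros elsewhere. Applying \eqref{factor} to
$f-\lambda\cdot\chi$ gives
\begin{equation}\label{step2}
Z_n[W_te^f]\approx Z_n[W_{t+\lambda}].
\end{equation}

Third, let $\kk_t$ be the kernel of the ensemble with $n+1$ points and weight
$W_t'=W_te^{-f_a}$. Computing its intensity from the joint density gives the identity
\[
Z_n\bigl[W_t'\,|\cdot-z|^2\bigr]=\kk_t(z,z)\,Z_{n+1}[W_t'] .
\]
Differentiating the inverse of the Gram matrix gives
\[
\frac d{d\theta}\log\kk_{\theta t}(z,z)
=-\frac1{\kk_{\theta t}(z,z)}\int t\cdot\chi(w)\,|\kk_{\theta t}(w,z)|^2\,W'_{\theta t}(w)\,d^2w .
\]
By Lemma \ref{local}, this tends to $-t_i$ at $z=a$ and to $-t_j$ at $z=b$, uniformly in
$\theta\in[0,1]$. Therefore
\begin{equation}\label{step3}
Z_n[W_te^{\ell_a}]\approx e^{-t_i}Z_{n+1}[W_t'],\qquad
Z_n[W_te^{f+\ell_b}]\approx e^{-t_j}Z_{n+1}[W_t'] .
\end{equation}

Together, \eqref{step1}, \eqref{step2} and \eqref{step3} give
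\begin{equation}\label{shift}
e^{t\cdot\gamma}\,Z_n[W_t]\approx Z_n[W_{t+M^{-1}\gamma}] .
\end{equation}
Choose $k_n\in\Z^m$ with coordinates summing to $n$ and with $k_n-\ev N_n$ bounded. Any
subsequence has a further one along which $N_n-k_n$, and with it $X(\chi)-k_n$, converges
to a law $\pi_*$ on $E\cap\Z^m$. The Laplace transforms of $X(\chi)-k_n$ converge too, by
Theorem \ref{conc}. By \eqref{shift}, there is a constant $c_\gamma>0$ with
\[
\pi_*(k-\gamma)=c_\gamma\,e^{k\cdot M^{-1}\gamma}\,\pi_*(k),\qquad k\in E\cap\Z^m .
\]
Hence the function $\pi_*(k)\exp(\frac12k\cdot M^{-1}k)$ is multiplied by a positive constant
under translation by $\gamma$. As $i$ and $j$ vary, these translations generate the lattice.
So this function equals $C\exp(k\cdot M^{-1}x)$ for some $x\in E$, and $\pi_*$ is the discrete
Gaussian with center $x$.

On a lattice, weak convergence implies convergence in total variation. We have shown that
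every subsequence has a further one along which the distance from the law of $N_n$ to the
family of discrete Gaussians in the statement tends to zero. The distance therefore tends to
zero along the full sequence, and we take for $x_n$ a center that attains it up to $1/n$.
\end{proof}

\end{document}
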